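\documentclass{llncs}
\usepackage{amssymb,amsmath}

\newcommand{\A}{\mathcal{A}}
\newcommand{\p}{\mathcal{P}}

\begin{document}
\title{Popular matchings: cheating strategies for coalitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study how a group of agents can manipulate a market that outputs an arbitrary popular matching of agents to posts. Let $n$ be the number of agents and posts and $m$ the total length of the preference lists. Nasre (STACS 2013) computed an optimal strategy for one agent to get {\em better always}, in $O(m+n)$ time for strict lists and $O(\sqrt{n}m)$ time with ties, and left the case of two or more agents open. We solve the problem for coalitions of every size $k$.

For strict lists, we compute an optimal joint strategy in $O(m+n)+2^kk^{O(1)}$ time. The problem is NP-complete, and $2^k$ cannot be replaced by $2^{o(k)}$ under the Exponential Time Hypothesis. With ties, we compute an optimal joint strategy in $8^kn^{k+O(1)}$ time. Here the problem is W[2]-hard, and the exponent of $n$ is optimal up to an additive constant under the Strong Exponential Time Hypothesis.

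We also consider the stronger goal that all members gain in every popular matching. For a class of coalitions that includes all those whose members have unique first choices, we characterize when this is possible and compute an optimal strategy in $O(\sqrt{n}m+k(m+n))$ time, or in $O(k(m+n))$ time for strict lists. The case $k=1$ is Nasre's theorem. Finally, for strict lists we decide in $O(m+n)$ time whether any coalition at all can cheat.
\end{abstract}

\section{Introduction}
We study joint cheating strategies for the popular matchings problem. An instance is a bipartite graph $G=(\A\cup\p,E)$ of agents and posts, in which every agent ranks her neighbors in a nonempty preference list. A list may contain ties, and it is {\em strict} if it does not. Put $n=|\A|+|\p|$ and $m=|E|$. As usual, we append a private last-resort post $\ell(a)$ to the list of each agent $a$, and treat being unmatched as receiving $\ell(a)$. The posts of $\p$ are called {\em real}. An agent compares two matchings by the posts that they give her.

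\begin{definition}
A matching $M$ is {\em popular} if, for every matching $M'$, at least as many agents prefer $M$ to $M'$ as prefer $M'$ to $M$.
\end{definition}

Let $\Pi_G(a)$ be the set of posts that $a$ receives in the popular matchings of $G$. Following Nasre~\cite{Nas}, we put $a$ in $\A_f$ if all these posts are first choices of $a$, in $\A_s$ if none is, and in $\A_{f/s}$ otherwise.

\smallskip
\noindent{\bf Our problem.} A central authority collects the lists and returns some popular matching. The true instance $G$ is assumed to admit one. A {\em coalition} $C\subseteq\A$ of $k$ {\em members} knows $G$, and each member may submit any nonempty list of real posts. The remaining agents are {\em honest} and submit their true lists. We denote the resulting instance by $H$. When we speak of strict lists, both the true and the submitted lists are strict.

For a member $a$, let $T_a$ be the set of posts that she truly likes at least as much as the best post of $\Pi_G(a)$. If $a\in\A_s$, let $Q_a$ be the set of posts that she strictly prefers to that post. Otherwise let $Q_a=T_a$, the set of her first choices.

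\begin{definition}\label{def:goal}
The coalition gets {\em better always} in $H$ if $\Pi_H(a)\subseteq T_a$ and $\Pi_H(a)\cap Q_a\neq\emptyset$ for every $a\in C$. It gets {\em better surely} in $H$ if $\emptyset\neq\Pi_H(a)\subseteq Q_a$ for every $a\in C$.
\end{definition}

The first goal is that of~\cite{Nas}, imposed for each member. It allows different members to gain in different popular matchings, while the second goal does not. Both require $H$ to admit a popular matching. A member in $\A_f$ is an accomplice who must keep a first choice. If $C\subseteq\A_f$ there is nothing to gain, so we assume throughout that $C\not\subseteq\A_f$.

A member values a better-always strategy by the best post of $\Pi_H(a)$, and a better-surely strategy by the worst. A successful strategy is {\em optimal} if no successful strategy for the same goal Pareto dominates it for the members. For $k=1$ the two goals have the same optimum (Corollary~\ref{cor:single}).

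\subsection{Our contributions}
The main theorem of~\cite{Nas} gives an optimal strategy for $k=1$, in $O(m+n)$ time for strict lists and $O(\sqrt{n}m)$ time with ties. The case $k\geq2$ is posed there as an open problem. We prove the following.
\begin{itemize}
\item We characterize when a {\em simple} coalition can get better surely. Every coalition whose members have unique first choices is simple, whatever ties the other agents have, and so is every subset of $\A_s$. An optimal strategy takes $O(\sqrt{n}m+k(m+n))$ time to compute, and $O(k(m+n))$ time for strict lists (Theorems~\ref{thm:sure} and~\ref{thm:suretime}). This contains the theorem of~\cite{Nas}.
\item For strict lists, we characterize when an arbitrary coalition can get better always. An optimal strategy takes $O(m+n)+2^kk^{O(1)}$ time to compute, which is linear for every fixed $k$. The problem is NP-complete and has no $2^{o(k)}n^{O(1)}$ time algorithm under the Exponential Time Hypothesis (ETH) (Theorems~\ref{thm:strict}--\ref{thm:stricthard}).
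\item With ties, both goals can be decided for an arbitrary coalition in $O(8^kn^{k+5/2})$ time and optimized in $8^kn^{k+O(1)}$ time. Both problems are NP-complete and W[2]-hard. Under the Strong Exponential Time Hypothesis (SETH), neither can be solved in $O(n^{k-3-\varepsilon})$ time for any fixed $k\geq6$ and $\varepsilon>0$ (Theorems~\ref{thm:ties} and~\ref{thm:tieshard}).
\item For strict lists, we decide in $O(m+n)$ time whether the true lists are a strong equilibrium, that is, whether no coalition can get better always (Theorem~\ref{thm:eq}).
\end{itemize}

\subsection{Related work}
Abraham et al.~\cite{AIKM} characterized popular matchings for one-sided preferences. Graph representations of all popular matchings were given for strict lists by Mahdian~\cite{Mah} and by McDermid and Irving~\cite{MI}, and for ties by Nasre~\cite{Nas}. We also take from~\cite{Nas} the notion of a tight set, and the device of securing one's first choice by naming a second choice that a tight set always occupies. The new difficulties are that a coalition can create tight sets of its own, and can change which posts the honest agents may receive.

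Strategy-proofness of popular mechanisms was studied by Aziz et al.~\cite{ABS} and by Afacan and B\'o~\cite{AB}. Ghosal and Paluch~\cite{GP} treated a single manipulator for rank-maximal matchings. For stable marriage, coalitions were studied by Huang~\cite{Hua}, whose cheating men trade partners along cycles, and by Shen et al.~\cite{STD}. Kavitha and Nasre~\cite{KN} showed that it is NP-hard to choose the supply of posts so that a popular matching exists. Our reduction for ties exploits a related effect: an agent falls back on a later post when an earlier one is taken out of reach. We know of no earlier solution of the coalition problem of~\cite{Nas}, even for $k=2$.

\section{Background}
This section and the next apply to any instance, and restate known structure in the form that we need. Let $f(a)$ be the set of first choices of $a$, and let $G_1=(\A\cup\p,E_1)$ be the graph of rank-1 edges. A post is {\em critical} if every maximum matching of $G_1$ matches it. Let $X_G$ be the set of critical posts; these are the odd and unreachable posts of~\cite{AIKM}. Last resorts are not critical. We use two classical results of Dulmage and Mendelsohn (see~\cite{LP}).

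\begin{lemma}\label{lem:dm}
(a) Fix a maximum matching of $G_1$. A post is non-critical iff an alternating path of even length joins it to an unmatched post. An agent with a non-critical first choice is matched to a non-critical post.

(b) If one matching of a bipartite graph covers a set of agents and another covers a set of posts, then their union contains a matching that covers both sets. It can be found in linear time.
\end{lemma}

For $X\subseteq\p$, let $s_X(a)$ be the set of most preferred posts of $a$ outside $X$. The {\em demand} of $a$ is
\[
D_X(a)=\begin{cases}f(a)\cup s_X(a)&\text{if }f(a)\subseteq X,\\ s_X(a)=f(a)\setminus X&\text{otherwise.}\end{cases}
\]
For $X=X_G$ we write $s(a)$ and $D(a)$, or $s_G(a)$ and $D_G(a)$ when the instance must be named. A matching is {\em complete} if it matches every agent, possibly to her last resort.

\begin{theorem}[\cite{AIKM}]\label{thm:aikm}
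A complete matching $M$ is popular iff $M\cap E_1$ is a maximum matching of $G_1$ and $M(a)\in f(a)\cup s(a)$ for all $a$. A popular matching, if there is one, can be found in $O(\sqrt{n}m)$ time, and in $O(m+n)$ time for strict lists.
\end{theorem}

Say that $X$ {\em supports} a complete matching $M$ if $M$ covers $X$ and $M(a)\in D_X(a)$ for all $a$. Such a set is a dual certificate of popularity; compare~\cite{KT,KKMSS}.

\begin{lemma}\label{lem:support}
The set $X_G$ supports every popular matching. Conversely, if $X$ supports $M$, then $M$ is popular, $X\subseteq X_G$, and $X\cup\{a:f(a)\not\subseteq X\}$ is a minimum vertex cover of $G_1$.
\end{lemma}
\begin{proof}
The first statement follows from Theorem~\ref{thm:aikm} and Lemma~\ref{lem:dm}(a). For the second, the given set is a vertex cover of $G_1$, and its vertices are matched by distinct edges of $M\cap E_1$. So the cover is minimum and $M\cap E_1$ is maximum. Every maximum matching covers a minimum vertex cover, hence $X\subseteq X_G$. If $M(a)\notin f(a)$, then $M(a)$ is unmatched in $M\cap E_1$ and is thus non-critical, while every post that $a$ prefers lies in $X\subseteq X_G$. So $M(a)\in s(a)$, and Theorem~\ref{thm:aikm} applies.\qed
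\end{proof}

\section{The switching graph}
Let $M$ be a popular matching. We say that $a$ {\em holds} $M(a)$. We use a version of the switching graph of~\cite{MI,Nas} in which a root replaces the edge weights. The vertices of the directed graph $S(G,M)$ are the posts, including last resorts, and a root $r$. Its arcs are
\begin{itemize}
\item $M(a)\to p$, for each agent $a$ and each $p\in D(a)\setminus\{M(a)\}$;
\item $p\to r$, for each unmatched post $p$;
\item $r\to p$, for each non-critical post $p$.
\end{itemize}
A {\em terminal component} is a strongly connected component that no arc leaves. A nonempty set $B$ of agents is {\em tight} if $D(B)=\bigcup_{b\in B}D(b)$ has exactly $|B|$ posts. Every popular matching then matches $B$ onto $D(B)$.

\subsection{Some useful properties}

\begin{property}\label{p:two}
Every demand $D(a)$ has at least two posts and contains a non-critical post.
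\end{property}
\begin{proof}
This is clear if $f(a)\subseteq X_G$. Otherwise every maximum matching of $G_1$ matches $a$ into $D(a)=f(a)\setminus X_G$. If this set were a single post, that post would be critical.\qed
\end{proof}

\begin{property}\label{p:cycle}
A post $p\neq M(a)$ lies in $\Pi_G(a)$ iff $M(a)\to p$ is an arc on a cycle of $S(G,M)$.
\end{property}
\begin{proof}
Given a cycle, move each agent on it along her arc. The only post that can become unmatched is the successor of $r$, which is non-critical. So $X_G$ supports the new matching. Conversely, let $M'$ be popular with $M'(a)=p$. Both matchings are complete, so the component of $M\oplus M'$ containing $a$ is a cycle or a path between two posts. In the latter case one end is unmatched in $M$, and the other is unmatched in $M'$ and hence non-critical. The root closes this path into a cycle.\qed
\end{proof}

A post is {\em exposed} if it is unmatched in $M\cap E_1$. A {\em tie path} is a sequence of distinct posts $p_0,\ldots,p_j$ with $j\geq0$ such that $p_j$ is exposed and, for $i<j$, the holder of $p_i$ ranks both $p_i$ and $p_{i+1}$ first. Lemma~\ref{lem:dm}(a) gives the following.

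\begin{property}\label{p:tie}
A post is non-critical iff a tie path starts at it. A tie path consists of non-critical posts and is a path of $S(G,M)$.
\end{property}

Thus, given $M$, we can find $X_G$, the switching graph and all the sets $\Pi_G(a)$ in $O(m+n)$ time.

\begin{property}\label{p:term}
Let $K$ be a terminal component of $S(G,M)$.
\begin{itemize}
\item[(a)] If $b$ holds a post of $K$, then $\Pi_G(b)=D(b)\subseteq K$. In particular $b\notin\A_s$, and for strict lists $b\in\A_{f/s}$.
\item[(b)] If $r\in K$, then $K$ contains every non-critical post.
\item[(c)] If $r\notin K$, then the holders of $K$ form a tight set, and $K$ contains both a critical post and a real non-critical post.
\end{itemize}
\end{property}
\begin{proof}
Part (a) follows from Property~\ref{p:cycle}, and (b) is immediate. In (c) all posts of $K$ are matched, so their holders are tight. By Property~\ref{p:two}, $|K|\geq2$ and $K$ has a non-critical post $p$. Some arc enters $p$ from another post, so two agents list $p$, and $p$ is real. A tie path from $p$ ends at an exposed post of $K$. The first choices of its holder are critical and lie in $K$.\qed
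\end{proof}

We call a terminal component that does not contain $r$ a {\em trap}. Every post that has no path to $r$ has a path to a trap. If $B$ is tight, then no arc leaves $D(B)$, so $D(B)$ contains a trap.

\begin{property}\label{p:As}
If $\A_s\neq\emptyset$, then there is a trap.
\end{property}
\begin{proof}
Let $a\in\A_s$ and $p\in f(a)$. Then $r\to M(a)\to p$ is a path and $p\notin\Pi_G(a)$. By Property~\ref{p:cycle}, $p$ has no path to $r$.\qed
\end{proof}

\section{Cheating strategies -- preliminaries}
From now on, $f$, $s$, $D$ and the classes $\A_f,\A_s,\A_{f/s}$ refer to the true instance $G$ unless a subscript says otherwise. We write lists in decreasing order of preference, with ties in parentheses. The following example shows that cooperation matters.

\begin{example}
Consider the lists
\[
\begin{array}{lll}
d_1: u,\,z\qquad&a_1: u,\,p_2,\,w_1\qquad&b_1: p_1,\,w_1\\
d_2: u,\,z&a_2: u,\,p_1,\,w_2&b_2: p_2,\,w_2.
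\end{array}
\]
The set $\{d_1,d_2\}$ is tight, and every popular matching gives $w_i$ to $a_i$. No single agent can cheat, as one checks with Theorem~\ref{thm:strict} below. But if $a_1$ submits $p_2,z$ and $a_2$ submits $p_1,z$, then they receive $p_2$ and $p_1$ in every popular matching.
\end{example}

\begin{lemma}\label{lem:cut}
Let $M'$ be popular in $H$, and let $M'(a)$ be real. Then $M'$ stays popular when the list of $a$ is cut down to the single post $M'(a)$.
\end{lemma}
\begin{proof}
Every matching of the new instance is a matching of $H$, and each agent compares it with $M'$ in the same way in both instances.\qed
\end{proof}

\begin{definition}
A member is {\em pinned} if she is not in $\A_s$ and has exactly one first choice. The coalition is {\em simple} if $G_1$ has a maximum matching $M_1$ in which every matched member is pinned.
\end{definition}

Under either goal, a pinned member must receive her true first choice in every popular matching of $H$. If each member has a unique first choice or lies in $\A_s$, then $C$ is simple: take $M_1=M\cap E_1$ for any popular $M$. A single agent $a\notin\A_f$ also forms a simple coalition: take $M$ with $M(a)\notin f(a)$.

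\begin{lemma}\label{lem:inv}
Let $C$ be simple. Then $Q_a\subseteq X_G$ for every member $a$. If in $H$ every member $a$ has exactly one first choice and it lies in $Q_a$, then $M_1$ is a maximum matching of $H_1$ and $X_H=X_G$.
\end{lemma}
\begin{proof}
For $a\in\A_s$, the inclusion holds by the definition of $s(a)$. For other members $Q_a=f(a)$. If $f(a)\not\subseteq X_G$, then $M_1$ matches $a$ by Lemma~\ref{lem:dm}(a). So $a$ is pinned and $|D(a)|=1$, contrary to Property~\ref{p:two}.

The agents matched in $M_1$ have the same first choices in $G$ and $H$, so $M_1$ is a matching of $H_1$. The vertex cover of Lemma~\ref{lem:support} for $X_G$ has size $|M_1|$ and also covers $H_1$, so $M_1$ is maximum there. An even alternating path from an unmatched post visits only agents matched in $M_1$. These paths are therefore the same in $G_1$ and $H_1$, and $X_H=X_G$.\qed
\end{proof}

A {\em plan} is a complete matching $W$ with $W(a)\in Q_a$ for every member $a$ and $W(b)\in D(b)$ for every honest agent $b$.

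\begin{lemma}\label{lem:plan}
Let $C$ be simple and $H$ arbitrary. Let $M'$ be popular in $H$, with $M'(a)\in Q_a$ for all $a\in C$. Then $M'$ is a plan, $M'$ covers $X_G$, and $X_H\subseteq X_G$.
\end{lemma}
\begin{proof}
Cut the list of every member $a$ down to $M'(a)$, obtaining $H'$. Then $M'$ is popular in $H'$, and $X_{H'}=X_G$ by Lemma~\ref{lem:inv}. So $X_G$ supports $M'$ in $H'$, which gives the first two statements. The set $X_H$ also supports $M'$ in $H'$, so $X_H\subseteq X_{H'}$ by Lemma~\ref{lem:support}.\qed
\end{proof}

\section{Simple coalitions}
We now show that a simple coalition cannot get better surely by creating a trap. It has to use one that the honest agents already form.

\begin{theorem}\label{thm:sure}
A simple coalition $C$ can get better surely if and only if
\begin{itemize}
\item[(a)] there is a plan, and
\item[(b)] some tight set of $G$ consists of honest agents.
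\end{itemize}
In that case, for every plan $W$ there are strict lists of length two for which $\Pi_H(a)=\{W(a)\}$ for all $a\in C$.
\end{theorem}
\begin{proof}
Write $X=X_G$.

{\it Sufficiency:} Let $B$ be an honest tight set. By Property~\ref{p:term}(c), $D(B)$ contains a real post $z\notin X$. Let each member $a$ submit the list $W(a),z$. By Lemma~\ref{lem:inv}, $X_H=X$. So the honest demands are unchanged and $D_H(a)=\{W(a),z\}$ for members.

Consider the graph that joins each agent to her demand in $H$. It contains $W$, which covers the agents. It also contains $M_1$, which covers $X$; here we use Lemma~\ref{lem:dm}(a) in $H_1$. By Lemmas~\ref{lem:dm}(b) and~\ref{lem:support}, $H$ has a popular matching. As $B$ is tight in $H$, no member ever receives $z$.

{\it Necessity:} Let $C$ get better surely in $H$, and let $M'$ be popular in $H$. By Lemma~\ref{lem:plan}, $M'$ is a plan that covers $X$, and $X_H\subseteq X$. This proves (a). Let $K$ be any terminal component of $S(H,M')$. By Property~\ref{p:term}(a) and Lemma~\ref{lem:inv},
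\begin{equation}\label{eq:member}
D_H(a)=\Pi_H(a)\subseteq Q_a\subseteq X\quad\text{for every member $a$ holding a post of $K$.}
\end{equation}

We claim that $K$ contains no post of $X\setminus X_H$. Otherwise, follow a tie path of $H$ from such a post to an exposed post $y$. The path stays in $K$. It also stays in $X$: for members this is~\eqref{eq:member}, and an honest agent $b$ who holds a post of $X$ in a plan has $f(b)\subseteq X$. So $y\in K\cap X$, and $y$ has a holder $a$ who does not rank it first in $H$. An honest holder of a post of $X$ ranks it first, so $a$ is a member. By~\eqref{eq:member} and Property~\ref{p:two}, $|Q_a|\geq2$, so $a$ is not pinned.

If we cut the lists of all members down to their posts in $M'$, then $M'$ has exactly $|M_1|$ rank-1 edges, by Lemmas~\ref{lem:cut} and~\ref{lem:inv}. Now cut the lists of all members except $a$. Then $M'$ is still popular but has only $|M_1|-1$ rank-1 edges. Yet $M_1$ is a rank-1 matching of this instance, since it does not match $a$. This contradicts Theorem~\ref{thm:aikm} and proves the claim.

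For every holder $b$ of a post of $K$, the set $s_H(b)\subseteq K\setminus X_H$ is therefore disjoint from $X$. By~\eqref{eq:member}, $b$ is honest. Since $X_H\subseteq X$, we get $s_G(b)=s_H(b)$, and hence $D_G(b)=D_H(b)\subseteq K$. If $r\notin K$, the holders of $K$ thus form an honest tight set of $G$, as required.

Suppose that $r\in K$, and let $U$ be the set of posts outside $K$. Then $U\subseteq X_H\subseteq X$. So in $M'$ the posts of $U$ are held by a set $B$ of $|U|$ agents, and $C\subseteq B$. No agent outside $B$ demands a post of $U$ in $G$. Every popular matching of $G$ covers $U$, and so it gives every agent of $B$ a critical post, which must be a first choice of hers. Then $C\subseteq\A_f$, contrary to our standing assumption.\qed
\end{proof}

\begin{figure}[t]
\fbox{\begin{minipage}{0.95\textwidth}
\begin{enumerate}
\item Compute a popular matching $M$ of $G$, the graph $S(G,M)$ and the sets $Q_a$.
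\item Find a trap held only by honest agents, and a non-critical post $z$ in it.
\item Find a plan $W$ that is Pareto optimal for the members among all plans.
\item If Step 2 or Step 3 fails, report that $C$ cannot get better surely. Otherwise each member $a$ submits $W(a),z$.
\end{enumerate}
\end{minipage}}
\caption{Cheating strategy for a simple coalition.}\label{fig:sure}
\end{figure}

\begin{theorem}\label{thm:suretime}
For a simple coalition, we can compute an optimal strategy to get better surely, or report that there is none, in $O(\sqrt{n}m+k(m+n))$ time. For strict lists every coalition is simple, and the time is $O(k(m+n))$.
\end{theorem}
\begin{proof}
We use the algorithm of Figure~\ref{fig:sure}. Step 2 succeeds iff there is an honest tight set, and $z$ is real by the proof of Property~\ref{p:term}(c). Theorem~\ref{thm:sure} gives correctness. The strategy is optimal because every outcome of a successful strategy is a plan (Lemma~\ref{lem:plan}).

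Steps 1 and 2 take linear time once $M$ is known. In Step 3, start from the honest edges of $M$ and find a plan by $k$ augmentations. Then treat the members in turn. Unmatch the current member $a$, and find by one search all posts that are unmatched or can be freed along an alternating path. Give $a$ the best of these in $Q_a$, and from then on restrict her to the posts of that rank. This produces a lexicographically best plan in $O(k(m+n))$ time.\qed
\end{proof}

\begin{corollary}\label{cor:single}
For $k=1$, the strategy of Figure~\ref{fig:sure} is also an optimal strategy to get better always.
\end{corollary}
\begin{proof}
For $a\in\A_{f/s}$ the two goals coincide. For $a\in\A_s$, condition (b) holds by Properties~\ref{p:As} and~\ref{p:term}. If any popular matching of any $H$ gives $a$ a post of $Q_a$, then that matching is a plan by Lemma~\ref{lem:plan}. So $a$ can obtain this post surely.\qed
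\end{proof}

\noindent{\bf Remark:} By Lemmas~\ref{lem:dm}(b) and~\ref{lem:support}, Step 1 needs only two maximum matching computations. Step 3 can be done by minimizing the sum of the members' ranks. With the almost-linear time minimum-cost flow algorithm of~\cite{BCK}, the total time is therefore $(m+n)^{1+o(1)}$ for every $k$.

\section{Getting better always with strict lists}\label{sec:strict}
In this section all lists are strict, and we treat $f(a)$ and $s(a)$ as single posts. The set $X=X_G$ is now the set of all first choices. Let $X_0$ be the set of first choices of honest agents, and let $C_s=C\cap\A_s$. All members outside $C_s$ are pinned. Every post of $X\setminus X_0$ is the first choice of a pinned member, namely its holder in any popular matching of $G$.

Let $\Gamma$ be the undirected multigraph on all posts with an edge $\{f(b),s(b)\}$ for each honest agent $b$. A popular matching assigns distinct ends to these edges, so each component of $\Gamma$ is a tree or has exactly one cycle. We call the tree components {\em cells}. Counting vertices and edges, and orienting each tree away from a chosen vertex, gives the following fact.
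\begin{quote}
$(*)$\quad The honest agents can be matched within their demands while avoiding a set of posts iff those posts all lie in cells, no two in the same cell.
\end{quote}

For $a\in C_s$, the {\em home} $h(a)$ is the cell containing $s(a)$. For a pinned member $a$, the cell containing $f(a)$ is {\em reserved}. Applying $(*)$ to the popular matchings of $G$ shows that these cells exist, that the homes are distinct, and that no home is reserved. All other cells are {\em vacant}.

The {\em wish graph} is a directed graph on $C_s\cup\{\bot\}$. It has an arc $a\to a'$ if $Q_a$ meets $h(a')$, with loops allowed, and an arc $a\to\bot$ if $Q_a$ meets a vacant cell.

\begin{theorem}\label{thm:strict}
For strict lists, $C$ can get better always if and only if the first choices of the pinned members lie in pairwise distinct cells and there is a set $Z\subseteq C_s$ such that
\begin{itemize}
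\item[(a)] $Z$ is the vertex set of a family of disjoint cycles of the wish graph,
\item[(b)] every member of $C_s\setminus Z$ has a path to $\bot$ that avoids $Z$, and
\item[(c)] $Z\neq\emptyset$ or $\Gamma$ has a cycle.
\end{itemize}
The same holds if each $Q_a$ with $a\in C_s$ is replaced by a subset, both in Definition~\ref{def:goal} and in the wish graph.
\end{theorem}
\begin{proof}
{\it Sufficiency:} Choose an outgoing arc for each $a\in C_s$. For $a\in Z$ take her cycle arc. Otherwise take the first arc of a shortest path to $\bot$ avoiding $Z$. Let $q_a\in Q_a$ be a post that witnesses the chosen arc.

Add to $\Gamma$ the edges $\{q_a,s(a)\}$ for $a\in Z$. The homes of $Z$ together then span as many edges as vertices. So by (c) the resulting graph has a cycle. Let $z\notin X$ be a post on it; $z$ is real since it has degree at least two. Each pinned member $a$ submits $f(a),z$. Each $a\in C_s$ submits $q_a,s(a)$, or just $q_a$ if $s(a)=\ell(a)$.

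The set of first choices is still $X$. So the honest demands are unchanged, and the agents on the cycle are tight in $H$. Hence pinned members never receive $z$, and $\Pi_H(a)\subseteq T_a$ for all members.

Place each pinned member $a$ at $f(a)$, each $a\in Z$ at $q_a$, and each other member $a$ at $s(a)$. These posts lie in distinct cells. For any one member of $C_s\setminus Z$, we may also move every member $a$ on her chosen path to $\bot$ from $s(a)$ to $q_a$, and the cells remain distinct. By $(*)$, each such placement extends to the honest agents. An unmatched post of $X$ then lies in $X_0$, and we give it to an honest agent who ranks it first; she vacates a post outside $X$. In the end $X$ supports the matching in $H$. So $\Pi_H(a)$ meets $Q_a$ for every member $a$.

{\it Necessity:} Let $C$ get better always in $H$. In every popular matching of $H$, the posts of $X\setminus X_0$ are held by pinned members. For $a\in C_s$, choose $q_a\in\Pi_H(a)\cap Q_a$. As $q_a\in X$, it follows that $q_a\in X_0\subseteq X_H$, and so $f_H(a)=q_a$. Thus every agent who holds her submitted first choice holds a post of $X$, and $X_0\subseteq X_H\subseteq X$.

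If $b$ is honest and $s_H(b)\neq s(b)$, then $s_H(b)\in X\setminus X_0$, so $b$ never receives it. Likewise, if $a\in C_s$ and $s_H(a)\in T_a\setminus\{s(a)\}$, then $s_H(a)\in X\setminus X_0$, so $a$ never receives it. Hence
\begin{equation}\label{eq:strict}
\Pi_H(b)\subseteq\{f(b),s(b)\}\ \text{ for honest $b$},\qquad \Pi_H(a)\subseteq\{q_a,s(a)\}\ \text{ for $a\in C_s$}.
\end{equation}
By $(*)$, every popular matching of $H$ places the members in distinct cells. This gives the condition on pinned members. It also shows that $q_a$ lies in a home or in a vacant cell, so $q_a$ selects one arc of the wish graph leaving $a$.

Let $Z$ be the set of members on cycles of selected arcs. Then (a) holds. By~\eqref{eq:strict}, the members of $Z$ always occupy all $|Z|$ of their homes, so no selected arc enters $Z$ from outside. Following selected arcs from a member outside $Z$ therefore leads to $\bot$, which gives (b).

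For (c), assume that $\Gamma$ is a forest. Then $C$ contains an agent $c\in\A_{f/s}$. Indeed, otherwise $C_s\neq\emptyset$, and Properties~\ref{p:As} and~\ref{p:term} give a tight set within $\A_{f/s}$. This set is honest, so its edges contain a cycle of $\Gamma$.

Some popular matching of $G$ gives $f(c)$ to another agent $b$, and $f(b)=f(c)$. This agent is honest, since two members cannot be pinned to the same post. Let $M'$ be popular in $H$. Then $c$ holds $f(c)\in X_H$, so $f_H(c)=f(c)$ and $b$ holds $s_H(b)$. Thus $r\to M'(b)\to M'(c)\to s_H(c)$ is a walk in $S(H,M')$. As $s_H(c)\notin\Pi_H(c)$, the post $s_H(c)$ has no path to $r$. Hence $S(H,M')$ has a trap.

The demands of the holders of this trap form a multigraph with as many edges as vertices, which has a cycle. By Property~\ref{p:term}(a) and~\eqref{eq:strict}, each of its edges is an edge of $\Gamma$ or an edge $\{q_a,s(a)\}$ with $a\in C_s$. Contract the trees of $\Gamma$. The edges $\{q_a,s(a)\}$ then contain a cycle, possibly a loop. Direct each such edge away from $h(a)$. The homes are distinct, so the cycle is a directed cycle of selected arcs, and $Z\neq\emptyset$.\qed
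\end{proof}

\begin{theorem}\label{thm:stricttime}
For strict lists and any coalition, we can compute an optimal strategy to get better always, or report that there is none, in $O(m+n)+2^kk^{O(1)}$ time. If some tight set is honest, in particular if $C\cap\A_{f/s}=\emptyset$, the time is $O(m+n)+k^{O(1)}$.
\end{theorem}
\begin{proof}
Compute the cells in linear time. For each $a\in C_s$, record the best post of $Q_a$ in each home and the best one in any vacant cell. With this table we can test Theorem~\ref{thm:strict} in $2^kk^{O(1)}$ time by trying all sets $Z$. To optimize, treat the members in turn, and replace $Q_a$ by its shortest initial segment for which the test still succeeds. Only segments that end at a recorded post matter, so $O(k^2)$ tests suffice. The lists are then built in $O(m+n)+k^{O(1)}$ time.

If some tight set is honest, then $\Gamma$ has a cycle and (c) holds. Let $R$ be the set of members of $C_s$ with no path to $\bot$. Every valid $Z$ contains $R$, and no arc leaves $R$. So if any $Z$ is valid, then $R$ is valid, and this is tested by one perfect matching computation. When $C\cap\A_{f/s}=\emptyset$, Properties~\ref{p:As} and~\ref{p:term} supply an honest tight set.\qed
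\end{proof}

The exponential term is thus needed only when the coalition has to build its own trap. In that case it cannot be avoided.

\begin{theorem}\label{thm:stricthard}
Deciding whether a given coalition can get better always is NP-complete for strict lists, even if all true lists have length at most five and $C\cap\A_f=\emptyset$. Under ETH it has no $2^{o(k)}n^{O(1)}$ time algorithm.
\end{theorem}
\begin{proof}
The submitted lists are a certificate, by Theorem~\ref{thm:aikm} and Property~\ref{p:cycle}. Take a 3-CNF formula with variables $x_1,\ldots,x_N$, where $N\geq2$, and $L$ clauses. Form a directed graph $\Delta$ on the literals, the clauses and $\bot$. Each literal of $x_i$ has arcs to $\bot$ and to both literals of $x_{i+1}$, with indices modulo $N$. Each clause has arcs to its literals.

Create agents $d_1,d_2$ with list $u,z$. For each vertex $v$ of $\Delta$, create an agent $b_v$ with list $p_v,w_v$. For each $v\neq\bot$, create an agent $a_v$ who lists $u$, then the posts $p_{v'}$ of the out-neighbors $v'$ of $v$ in any order, and then $w_v$. The coalition consists of $d_1$ and all agents $a_v$, so $k=2N+L+1$.

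The popular matchings give $u,z$ to $d_1,d_2$ in either order, $p_v$ to $b_v$, and $w_v$ to $a_v$. So $d_1\in\A_{f/s}$ and $a_v\in\A_s$. The graph $\Gamma$ is a forest. The cell $\{u,z\}$ is reserved, $\{p_v,w_v\}$ is the home of $a_v$, and $\{p_\bot,w_\bot\}$ is vacant. The wish graph is $\Delta$. So the coalition succeeds iff some nonempty $Z$ satisfies (a) and (b) of Theorem~\ref{thm:strict}.

The false literals of a satisfying assignment form such a set $Z$. Conversely, such a set contains no clause and at least one literal of each variable. The literals outside $Z$ are therefore consistent, and by (b) every clause contains one of them. Finally, ETH excludes a $2^{o(N+L)}$ time algorithm for 3-SAT~\cite{IPZ}.\qed
\end{proof}

\section{Arbitrary coalitions with ties}

\subsection{A canonical form for strategies}
Each member has exponentially many possible lists. We show that $(8n)^k$ joint strategies suffice. The argument works for arbitrary sets $Q_a\subseteq T_a\subseteq\p\cup\{\ell(a)\}$. Call $H$ {\em successful} if $\Pi_H(a)\subseteq T_a$ and $\Pi_H(a)\cap Q_a\neq\emptyset$ for all members. Replacing $T_a$ by $Q_a$ gives the goal of getting better surely.

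A {\em guess} consists of a post $\mu(a)\in T_a$ for each member $a$, and three sets $C_X,C_K,C_\ell\subseteq C$. Figure~\ref{fig:ties} turns a guess into an instance $H^*$. We discard the guess if a step cannot be carried out or produces an empty list.

\begin{figure}[t]
\fbox{\begin{minipage}{0.95\textwidth}
\begin{enumerate}
\item Let $J$ consist of the honest rank-1 edges and the edges $(a,\mu(a))$ for $a\in C_X$. Let $X$ be the set of posts matched by every maximum matching of $J$. Require $X\subseteq\p$.
\item Find a complete matching $M$ that covers $X$, with $M(a)=\mu(a)$ for members and $M(b)\in D_X(b)$ for honest agents.
\item Build the switching graph for $M$ with $X$ as the critical set, omitting the arcs of members. Call it $S_0$. Let $K$ be the set of vertices with no path in $S_0$, even of length zero, to $\mu(C\setminus C_K)$.
\item Put $R_a=T_a\cap K$ for $a\in C_K$, and $R_a=T_a\cup K$ for $a\in C\setminus C_K$.
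\item Each $a\in C_\ell$ submits the single tie $(R_a\cap X)$. Each other member submits the tie $(R_a\cap X)$ followed by the tie $((R_a\cap\p)\setminus X)$. Empty ties are omitted.
\end{enumerate}
\end{minipage}}
\caption{The instance $H^*$ defined by a guess.}\label{fig:ties}
\end{figure}

\begin{lemma}\label{lem:canon}
If $H$ is successful, then some guess yields an instance $H^*$ with $\Pi_H(a)\subseteq\Pi_{H^*}(a)\subseteq T_a$ for all $a\in C$.
\end{lemma}
\begin{proof}
{\it The guess.} Let $M'$ be popular in $H$. Put $\mu(a)=M'(a)$ and $C_X=\{a\in C:\mu(a)\in X_H\}$. We first show that $X=X_H$. The posts of $X_H$, together with the honest agents $b$ with $f(b)\not\subseteq X_H$, form a vertex cover of $J$. These vertices are matched by distinct edges of $M'\cap J$. So this matching is maximum in $J$, and $X_H\subseteq X$. For $p\notin X_H$, take a tie path of $H$ from $p$, and stop it at the first post held by a member, if there is one. Such a member is not in $C_X$. We obtain an even alternating path in $J$ to a post unmatched in $M'\cap J$. Hence $p\notin X$.

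Step 2 thus has a solution, namely $M'$. Whichever solution $M$ it finds is supported by $X$ in $H$, and so is popular in $H$. Let $K_0$ be a terminal component of $S(H,M)$, and put $C_K=\{a\in C:\mu(a)\in K_0\}$. As $S_0$ is a subgraph of $S(H,M)$, we have $K_0\subseteq K$. Therefore $\Pi_H(a)\subseteq R_a$ for all members, and $D_H(a)=\Pi_H(a)\subseteq R_a$ for $a\in C_K$. Finally, put $C_\ell=\{a\in C:\ell(a)\in D_H(a)\cap R_a\}$.

{\it The demands in $H^*$.} We need two facts about a member $a$.
\begin{itemize}
\item[(i)] {\it If $f_H(a)\subseteq X$ or $a\notin C_K$, then $R_a\cap X\neq\emptyset$.} For $a\in C_K$ we have $f_H(a)\subseteq D_H(a)\subseteq R_a$. Let $a\notin C_K$. If $r\in K_0$, then $\mu(a)\in X$ by Property~\ref{p:term}(b). If $r\notin K_0$, then $K_0\subseteq R_a$ meets $X$ by Property~\ref{p:term}(c).
\item[(ii)] {\it If $a\notin C_\ell$, then $R_a$ contains a real post outside $X$.} If $a\in C_K$ or $r\in K_0$, then $s_H(a)\subseteq R_a$, and $s_H(a)\neq\{\ell(a)\}$ because $a\notin C_\ell$. Otherwise $R_a$ contains the trap $K_0$, and Property~\ref{p:term}(c) applies.
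\end{itemize}
If $a\in C_\ell$, then $f_H(a)\subseteq X$. So by (i) her new list is nonempty, and its demand with respect to $X$ is $(R_a\cap X)\cup\{\ell(a)\}$. If $a\notin C_\ell$, then by (ii) her new list is nonempty and its demand is $R_a\cap\p$. In both cases the new demand contains $\Pi_H(a)$ and is contained in $R_a$. Thus every popular matching of $H$ is supported by $X$ in $H^*$. By Lemma~\ref{lem:support}, $\Pi_H(a)\subseteq\Pi_{H^*}(a)$ and $X\subseteq X_{H^*}$.

{\it The critical posts of $H^*$.} Let $p\notin X$, and follow a tie path of $H$ from $p$ with respect to $M$. Consider a post on it that is held by a member $a$. If $R_a\cap X\neq\emptyset$, this post is exposed in $H^*$ and we stop there. Otherwise (i) gives $a\in C_K$ and $f_H(a)\not\subseteq X$. Then the post is not exposed in $H$, and $D_H(a)\subseteq R_a\cap\p=f_{H^*}(a)$, so the next step of the path is valid in $H^*$. Nothing changes at the other posts. We obtain a tie path of $H^*$ from $p$. Hence $X_{H^*}=X$.

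{\it The outcomes of $H^*$.} It follows that $S(H^*,M)$ consists of $S_0$ and the arcs of the members. No arc of $S_0$ leaves $K$. A member who holds a post of $K$ lies in $C_K$ and demands only posts of $K$. So no arc of $S(H^*,M)$ leaves $K$. For $a\in C_K$ we have $\Pi_{H^*}(a)\subseteq R_a\subseteq T_a$. For $a\notin C_K$ we have $\mu(a)\notin K$, so her arcs into $K$ lie on no cycle. By Property~\ref{p:cycle}, $\Pi_{H^*}(a)\subseteq R_a\setminus K\subseteq T_a$.\qed
\end{proof}

\begin{theorem}\label{thm:ties}
With ties, we can decide in $O(8^kn^{k+5/2})$ time whether an arbitrary coalition can get better always, and likewise better surely. An optimal strategy for either goal can be computed in $8^kn^{k+O(1)}$ time.
\end{theorem}
\begin{proof}
There are at most $(8n)^k$ guesses. For each, build $H^*$ and test whether it is successful using Property~\ref{p:cycle}. This takes a constant number of maximum matching computations and searches, in graphs with $O(n)$ vertices and $O(n^2)$ edges; Step 2 uses Lemma~\ref{lem:dm}(b). So each guess costs $O(n^{5/2})$ time. By Lemma~\ref{lem:canon}, we find a successful instance if one exists.

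To optimize, treat the members in turn and restrict $Q_a$ to as few of her top ranks as possible. For the goal of getting better surely, keep $T_a=Q_a$ throughout. This needs $O(kn)$ calls.\qed
\end{proof}

\subsection{The exponent cannot be reduced}
When members have tied first choices, they can choose which posts stay critical. We use this choice to encode {\sc Hitting Set}. Its input is a set $V$, nonempty subsets $V_1,\ldots,V_t$ and a positive integer $\kappa<|V|$. The question is whether some $\kappa$ elements of $V$ meet every $V_j$. The problem is NP-complete and W[2]-hard in $\kappa$ (see~\cite{CFK}). We use SETH through its consequence that, for no $\delta>0$, satisfiability of CNF formulas in $N$ variables can be decided in $2^{(1-\delta)N}$ time up to polynomial factors.

\begin{theorem}\label{thm:tieshard}
With ties, deciding whether a given coalition can get better always is NP-complete and W[2]-hard in $k$, even if $C\cap\A_f=\emptyset$. Under SETH it cannot be done in $O(n^{k-3-\varepsilon})$ time for any fixed $k\geq6$ and $\varepsilon>0$. The same holds for getting better surely.
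\end{theorem}
\begin{proof}
Membership in NP is as before. The real posts are the elements of $V$, four posts $u,z,p,q$, posts $w_1,\ldots,w_t$, and disjoint sets $P_1,\ldots,P_t$ of new posts with $|P_j|=|V_j|$. Fix $q'\in P_1$. The agents and their lists are
\[
\begin{array}{l@{\qquad}l}
d_1,\ d_2:&u,\ z\\
|V|-\kappa-1\text{ fillers}:&(V),\ z\\
e:&p,\ (V),\ z\\
g:&q\\
e_{j,v}\quad(1\leq j\leq t,\ v\in V_j):&(P_j),\ v,\ w_j\\
y_j\quad(1\leq j<t):&(P_{j+1}),\ w_j\\
c_0:&u,\ p\\
c_1,\ldots,c_{\kappa+2}:&(V\cup\{q,q'\}).
\end{array}
\]
Let $C=\{c_0,\ldots,c_{\kappa+2}\}$, so $k=\kappa+3$.

Give $u,z$ to $d_1,d_2$, the set $V$ to the fillers and $c_1,\ldots,c_{\kappa+1}$, and $P_j$ to the agents $e_{j,v}$. Give $p$ to $e$, $q$ to $g$, $w_j$ to $y_j$, and last resorts to $c_0$ and $c_{\kappa+2}$. The set of all first choices supports this matching, so the matching is popular and that set is $X_G$. By symmetry, $c_i\in\A_{f/s}$ for $i\geq1$. Since $\{d_1,d_2\}$ is tight, $c_0\in\A_s$ and $Q_{c_0}=\{u,p\}$.

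{\it A hitting set lets $C$ get better surely.} Let $V'$ be a hitting set of size $\kappa$. The member $c_0$ ranks $p$ first, the other members rank distinct posts of $V'\cup\{q,q'\}$ first, and all members rank $z$ second. Only the fillers now rank posts of $V\setminus V'$ first, and they are one fewer than these posts. Hence $X_H=X_G\setminus(V\setminus V')$.

Choose $v_j\in V'\cap V_j$ for each $j$. Give the members their submitted first choices, $u,z$ to $d_1,d_2$, the set $V\setminus V'$ to the fillers and $e$, and $\ell(g)$ to $g$. Give $w_j$ to $e_{j,v_j}$, a post of $P_{j+1}$ to $y_j$, and the remaining posts of $P_j$ to the remaining agents $e_{j,v}$. This matching is supported by $X_H$. The set $\{d_1,d_2\}$ is still tight, so no member ever receives $z$. Thus $C$ gets better surely.

{\it If $C$ gets better always, there is a hitting set.} Some popular matching $M'$ of $H$ gives $c_0$ a post of $\{u,p\}$, and it gives every other member a post of $V\cup\{q,q'\}$. By Lemma~\ref{lem:cut}, we may cut each member's list down to her post in $M'$; we work in the resulting instance. There $z$ and the posts $w_j$ are nobody's first choice. So they are non-critical, and no agent who lists one of them holds her last resort.

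Hence $d_1,d_2$ hold $u,z$, the member $c_0$ holds $p$, and $e$ and the fillers hold $|V|-\kappa$ posts of $V$. The members $c_1,\ldots,c_{\kappa+2}$ must hold $q$, $q'$ and the set $V'$ of the remaining $\kappa$ posts of $V$. The post of $e$ is not her first choice, so it is non-critical. Each filler then has a non-critical first choice, and so holds a non-critical post. Thus all critical posts of $V$ lie in $V'$.

Suppose that a post of $P_j$ is held by an agent other than the agents $e_{j,v}$. This is true for $j=1$, because of $q'$. Then some $e_{j,v}$ holds a post outside $P_j$. All of $V$ is taken, so she holds $w_j$. Therefore $v$ is critical, and $v\in V'\cap V_j$. If $j<t$, then $y_j$ must hold a post of $P_{j+1}$. By induction, $V'$ meets every $V_j$.

Getting better surely implies getting better always. So each goal is achievable iff there is a hitting set, which proves NP-hardness and W[2]-hardness.

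For the last bound we split variables as P\u{a}tra\c{s}cu and Williams~\cite{PW} do. Fix $\kappa=k-3\geq3$ and assume $\varepsilon\leq1$. Divide the $N$ variables of a CNF formula into $\kappa$ nearly equal groups, and let $V$ consist of all assignments to single groups. For each group, take the set of its assignments. For each clause, take the set of elements of $V$ that satisfy it. A hitting set of size $\kappa$ exists iff the formula is satisfiable. Up to polynomial factors our instance has $n=2^{N/\kappa}$, and it is built in $O(n^2)$ time. An $O(n^{\kappa-\varepsilon})$ time algorithm would therefore decide satisfiability in $2^{(1-\varepsilon/\kappa)N}$ time up to polynomial factors.\qed
\end{proof}

In particular, Theorem~\ref{thm:suretime} does not extend to all coalitions unless $\mathrm{P}=\mathrm{NP}$.

\section{A characterization of strong equilibrium}
Nasre~\cite{Nas} also asked when no single agent can get better always. We call the true lists a {\em strong equilibrium} if no coalition $C\not\subseteq\A_f$ can do so. For strict lists this is easy to decide, although Theorem~\ref{thm:stricthard} shows that the question is hard for a given coalition.

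Let $M$ be popular in $G$. Obtain $S^+$ from $S(G,M)$ by adding an arc $s(a)\to p$ whenever $a\in\A_s$ prefers $p$ to $s(a)$.

\begin{theorem}\label{thm:eq}
For strict lists, the true lists fail to be a strong equilibrium if and only if
\begin{itemize}
\item[(a)] some tight set omits an agent of $\A_{f/s}$, or
\item[(b)] some cycle of $S^+$ passes through $s(a)$ for an agent $a\in\A_s$.
\end{itemize}
In that case some coalition even gets better surely. The condition can be tested in $O(m+n)$ time.
\end{theorem}
\begin{proof}
{\it Sufficiency:} In case (a), let $C$ consist of the omitted agent. A popular matching that gives her a first choice is a plan, so Theorem~\ref{thm:sure} applies. In case (b), let $C$ be the set of agents of $\A_s$ whose posts lie on the cycle. Moving all agents on the cycle along their arcs gives a plan. Properties~\ref{p:As} and~\ref{p:term} give an honest tight set, and Theorem~\ref{thm:sure} applies again.

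{\it Necessity:} Suppose that $C$ gets better always and (a) fails. Take $Z$ as in Theorem~\ref{thm:strict}. In each cell exactly one post is not held by an honest agent in $M$, and every post of the cell has a path to it in $S(G,M)$. In a home $h(a)$ this post is $s(a)$. So if $Z\neq\emptyset$, a cycle of the wish graph gives a closed walk of $S^+$ through some $s(a)$ with $a\in\A_s$, and (b) follows.

If $Z=\emptyset$, then $\Gamma$ has a cycle. Its agents form an honest tight set, which contains $\A_{f/s}$ because (a) fails. So all pinned members lie in $\A_f$, and $C_s\neq\emptyset$. By Theorem~\ref{thm:strict}(b), for some $a\in C_s$ a post $p\in Q_a$ lies in a vacant cell. In $M$ the members hold posts only in homes and reserved cells, so this cell has an unmatched post. Hence $p$ has a path to $r$, and the arcs $r\to s(a)\to p$ give (b).

For the running time, the holders of any trap form a tight subset of $\A_{f/s}$, and every tight set contains the holders of a trap. So (a) holds iff the holders of some trap are fewer than $|\A_{f/s}|$. Both conditions can thus be read off from the strongly connected components of $S(G,M)$ and $S^+$.\qed
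\end{proof}

\subsection*{Conclusion}
We extended the optimal cheating strategy for one agent to coalitions of any size. For strict lists the linear running time survives for every fixed $k$. With ties, the $O(\sqrt{n}m)$ bound survives for simple coalitions of fixed size that seek a sure gain, while for general coalitions the exponent must grow with $k$ under SETH. Our bounds on that exponent, $k-3$ and $k+5/2$, differ by a constant that we have not removed. We also do not know the complexity of recognizing a strong equilibrium when ties are allowed.

\end{document}
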